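\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Spontaneous Symmetry Breaking from a Nonassociative Product of Field Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It has been proposed that moving brackets in the quartic term of SU(2) gauge theory produces a term $6\lambda A^2$. We find all rules of this type for commuting fields, construct algebras that realize them, and obtain the mass matrix for any compact gauge group. With a charged scalar field the same rule gives a Mexican hat potential. For a lattice regularization of the resulting theory in $d\geq3$ dimensions we prove that the global colour symmetry is spontaneously broken at any gauge coupling, provided that the scalar coupling exceeds an explicit threshold and $\lambda$ is large.
\end{abstract}

\section{Introduction}

A quantum theory can have a less symmetric vacuum than its classical Lagrangian suggests. In the mechanism of Coleman and Weinberg \cite{cw} this is caused by loop corrections. Dzhunushaliev \cite{dz} suggested an algebraic cause: the product of strongly interacting fields at one point may be nonassociative. He postulated that moving the brackets in a product of four potentials leaves a quadratic remainder, and found the extra term $6\lambda A^a_\mu A^{a\mu}$ for SU(2) in four dimensions.

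That calculation leaves three questions open. Is there an algebra with such relations? How much of the answer depends on the particular relations chosen? Does the quantum state really lose a symmetry of the action?

We answer all three. The relations of \cite{dz}, taken literally, force $\lambda=0$ for commuting fields, but they can be repaired. The consistent rules correspond one-to-one to symmetric bilinear forms, and each is realized by an explicit algebra (Section 3). They give gauge fields a mass matrix of the Higgs type, with $6\lambda$ as a special case (Section 4). The mass term breaks the local symmetry explicitly (Section 5). The spontaneous breaking concerns the remaining global symmetry. Our main result, Eqs.~\eqref{lower} and \eqref{limit}, establishes it for the interacting gauge and scalar fields on a lattice, with no expansion in the couplings.

\section{Nonlinear terms in gauge theories}

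Let $G$ be a compact Lie group with an invariant scalar product on its Lie algebra, and let $d\geq3$. We use Euclidean signature. The pure gauge Lagrangian is
\begin{equation}
\mathcal L=\tfrac14\sum_{\mu,\nu}|F_{\mu\nu}|^2,\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu].
\label{ym}
\end{equation}
Let $V$ be the real vector space spanned by the field components $X_i$ at one point, so that $\dim V\geq3$. These components belong to a commutative algebra with a unit and a product $\circ$, which need not be associative. An element $u$ acts on states as an operator $\pi(u)$, with $\pi$ linear and $\pi(1)=1$. We make two assumptions, both modelled on \cite{dz}.

The first is that a field standing on the right acts first:
\begin{equation}
\pi(u\circ X)=\pi(u)\,X ,\qquad X\in V .
\label{state}
\end{equation}
The operators $X_i$ commute and obey no other polynomial relation. Derivatives of the fields also obey \eqref{state}. Thus products of at most three factors, and left-nested products of any length, act as ordinary monomials.

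We identify a quadratic form $p$ in the fields with an element of the algebra by $XY\mapsto X\circ Y$, and define the remainder
\begin{equation}
\Gamma(p,p')=\pi(p\circ p')-pp' .
\end{equation}
It is symmetric and bilinear. In particular $\Gamma(XY,XY)$ is the action of
\[
(X\circ Y)\circ(X\circ Y)-((X\circ Y)\circ X)\circ Y .
\]
The second assumption is that this remainder is quadratic in the same two operators, and vanishes if they coincide:
\begin{equation}
\Gamma(XY,XY)\in\operatorname{span}_{\mathbb R}\{X^2,XY,Y^2\},\qquad
\Gamma(X^2,X^2)=0
\label{closure}
\end{equation}
for all $X,Y\in V$. No symmetry group is assumed here.

Every square in a Lagrangian is understood as a $\circ$-square. By \eqref{state}, only quartic terms can acquire a correction.

\section{Simple example: two operators}

The rule used in Section 4 of \cite{dz} reads $\Gamma(X_iX_j,X_iX_j)=\lambda X_j^2$ for $i\neq j$. Its left side is symmetric in $i$ and $j$. Hence $\lambda(X_i^2-X_j^2)=0$, and $\lambda=0$. Let us find the rules that are consistent.

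Put $Q(X,Y)=\Gamma(XY,XY)$. This is a polynomial map with values in the space of quadratic forms. By \eqref{closure} it satisfies the polynomial identity $Q\wedge X^2\wedge XY\wedge Y^2=0$, which remains true for complex $X,Y$. For linearly independent $X,Y$ we therefore have
\[
Q(X,Y)=c_1X^2+c_2XY+c_3Y^2 .
\]
The coefficients are unique, and holomorphic in $(X,Y)$ by Cramer's rule. The dependent pairs form an analytic set of codimension $\dim V-1\geq2$. By Riemann's second extension theorem, holomorphic functions extend across such a set, so the $c_k$ are entire.

Rescaling $X$ and $Y$ shows that $c_1,c_2,c_3$ are homogeneous of bidegrees $(0,2)$, $(1,1)$, $(2,0)$. Since $Q(X,Y)=Q(Y,X)$, the form $c_2$ is symmetric, and there is a real symmetric form $\Lambda$ with $c_1=\frac12\Lambda(Y,Y)$ and $c_3=\frac12\Lambda(X,X)$. The condition $Q(X,X)=0$ gives $c_2=-\Lambda$. Thus
\begin{equation}
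\Gamma(XY,XY)=\tfrac12\Lambda(Y,Y)X^2-\Lambda(X,Y)XY+\tfrac12\Lambda(X,X)Y^2 .
\label{two}
\end{equation}

This fixes all the remainders. Write $\Lambda_{ij}=\Lambda(X_i,X_j)$, $\partial_i=\partial/\partial X_i$ and $\Delta=\Lambda_{ij}\partial_i\partial_j$, with summation over $i,j$. Then
\begin{equation}
\Gamma(p,p')=\tfrac12\Lambda_{ij}\,\partial_ip\,\partial_jp'
-\tfrac12\left(p\,\Delta p'+p'\Delta p\right).
\label{rule}
\end{equation}
Indeed, by \eqref{two} the difference $D$ of the two sides satisfies $D(XY,XY)=0$. The coefficient of $t^2$ in $D((X+tY)^2,(X+tY)^2)=0$ then gives $D(X^2,Y^2)=0$. Squares span the quadratic forms, so $D=0$.

Conversely, let $\Lambda$ be any real symmetric form. On polynomials in the fields put $E=X_i\partial_i$ and
\begin{equation}
\begin{split}
f_1\circ f_2=f_1f_2&+\tfrac12\Lambda_{ij}\,\partial_i(Ef_1-f_1)\,\partial_j(Ef_2-f_2)\\
&-\tfrac14\left[(E^2f_1-Ef_1)\Delta f_2+(E^2f_2-Ef_2)\Delta f_1\right].
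\end{split}
\label{product}
\end{equation}
Let $\pi(f)$ be multiplication by $f$. The product \eqref{product} is commutative. Its extra terms contain second derivatives of each factor, so $1$ is a unit and \eqref{state} holds. On quadratic forms $E=2$, and we recover \eqref{rule}. For $f_1=X^k$ and $f_2=X^l$ the two extra terms cancel, so all powers of a single field are unambiguous.

Canonical momenta can be included. Replace $f_1f_2$ in \eqref{product} by the Moyal product, let $E$ and $\partial_i$ act on the fields only, and take Weyl quantization for $\pi$. The extra terms vanish when one factor is linear, so \eqref{state} and the canonical commutation relations hold. These terms are real and symmetric, so $\pi(f_1\circ f_2)^\dagger=\pi(\bar f_2\circ\bar f_1)$.

Consequently, \emph{the rules obeying \eqref{state} and \eqref{closure} are exactly the rules \eqref{rule}, and each is realized by an algebra of operators defined for any number of factors.} For $\Lambda_{ij}=\lambda\delta_{ij}$, the remainder $\lambda X_j^2$ of \cite{dz} is replaced by $\frac12\lambda(X_i^2+X_j^2)$.

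\section{Non-Abelian case}

Rotation invariance requires $\Lambda(A^a_\mu,A^b_\nu)=c^{ab}\delta_{\mu\nu}$ with $c$ symmetric. Let $e_k$ be an orthonormal eigenbasis of $c$ in the Lie algebra, with eigenvalues $\lambda_k$.

For $p_{\mu\nu}=[A_\mu,A_\nu]$ we have $\Delta p_{\mu\nu}=0$, because the structure constants are antisymmetric. The derivative of $p_{\mu\nu}$ with respect to the $e_k$-component of $A_\sigma$ is $\delta_{\mu\sigma}[e_k,A_\nu]-\delta_{\nu\sigma}[e_k,A_\mu]$. Squaring and summing in \eqref{rule} gives
\begin{equation}
\sum_{a,\mu,\nu}\Gamma(p^a_{\mu\nu},p^a_{\mu\nu})
=(d-1)\sum_{k,\mu}\lambda_k\bigl|[e_k,A_\mu]\bigr|^2 .
\label{mass}
\end{equation}
The Lagrangian \eqref{ym} acquires $g^2/4$ times this expression.

If $c\geq0$, \emph{this is exactly the mass term generated by adjoint Higgs fields with vacuum values $\sqrt{(d-1)\lambda_k/2}\;e_k$}. The massless directions form the centralizer of the range of $c$, and the centralizer of any subspace of the Lie algebra can occur.

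From now on $G$ is connected and simple, and the rule is colour invariant, $c^{ab}=\lambda\delta^{ab}$. Define $C_A$ by $\sum_k|[e_k,B]|^2=C_A|B|^2$. Then \eqref{mass} equals $(d-1)C_A\lambda A^2$, where $A^2=\sum_\mu|A_\mu|^2$. For SU(2) in four dimensions $C_A=2$, and we obtain the $6\lambda A^2$ of \cite{dz}.

On constant commuting potentials only this term survives. The action density is therefore bounded below if and only if $\lambda\geq0$.

Now add a scalar $\phi\in\mathbb R^n$ in a nontrivial irreducible orthogonal representation $T$, so that $n\geq3$. Its Lagrangian is
\begin{equation}
\mathcal L_\phi=\tfrac12\sum_\mu|\partial_\mu\phi+gT(A_\mu)\phi|^2
+\tfrac\kappa4(\phi^2)^2,\qquad\kappa>0 .
\end{equation}
Classically it has no mass and no symmetry breaking. We take one constant for all components of $A$ and $\phi$, that is, $\Lambda_{ij}=\lambda\delta_{ij}$. Define $C_R$ and $T_R$ by
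\[
\sum_k|T(e_k)\phi|^2=C_R\phi^2,\qquad
\operatorname{tr}T(B)^{\mathsf T}T(B)=T_R|B|^2 .
\]
Eq.~\eqref{rule} gives
\begin{align*}
\sum_{\mu,i}\Gamma\bigl((T(A_\mu)\phi)_i,(T(A_\mu)\phi)_i\bigr)
&=\tfrac\lambda2\left(d\,C_R\phi^2+T_RA^2\right),\\
\Gamma(\phi^2,\phi^2)&=2\lambda\phi^2-2n\lambda\phi^2 .
\end{align*}
Up to a constant, the full Lagrangian becomes
\begin{equation}
\tfrac14\sum_{\mu,\nu}|F_{\mu\nu}|^2
+\tfrac12\sum_\mu|\partial_\mu\phi+gT(A_\mu)\phi|^2
+\tfrac12m^2A^2+\tfrac\kappa4(\phi^2-v^2)^2
\label{eff}
\end{equation}
with ordinary products, where
\begin{equation}
m^2=\frac{g^2\lambda}{2}\bigl[(d-1)C_A+T_R\bigr],\qquad
v^2=\lambda\left[n-1-\frac{d\,g^2C_R}{2\kappa}\right].
\label{mv}
\end{equation}
The quantity $v^2$ may have either sign. The sign of $\lambda$ required by stability of the gauge field produces a Mexican hat precisely when
\begin{equation}
2\kappa(n-1)>d\,g^2C_R .
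\label{threshold}
\end{equation}

\section{Some explanations}

The mass term is not itself a spontaneous breaking of the gauge symmetry. A gauge transformation whose parameter vanishes at the given point shifts the components of $A$ by arbitrary constants. Suppose these shifts act as derivations of $\circ$, and as ordinary derivatives after applying $\pi$.

Take two independent components $X,Y$ of $A$. Apply twice, to
\[
(X\circ Y)\circ(X\circ Y)-((X\circ Y)\circ X)\circ Y ,
\]
a shift that moves $X$ and fixes $Y$. Both factors $X$ are replaced by the unit, and the result is zero. By \eqref{two} it also equals $\Lambda(Y,Y)$. Thus \emph{a product which respects local gauge transformations gives no mass term \eqref{mass}}.

The Lagrangian \eqref{eff} retains the global colour symmetry. To decide whether the state breaks it, we need a nonperturbative definition of the theory. Take a periodic lattice of unit spacing and even side $L\geq4$, with $\Omega=L^d$ sites.

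Each site $x$ carries a vector $\phi_x$, with Lebesgue measure on the ball
\[
\phi_x^2\leq\rho^2,\qquad\rho^2=2n\lambda+1 .
\]
For each neighbour $y$, the site $x$ also carries a matrix $q_{xy}\in T(G)$, with normalized Haar measure. It is the parallel transporter from $x$ to the middle of the link. The usual link variable is $U_{xy}=q_{xy}^{-1}q_{yx}$. Put $\xi_{xy}=q_{xy}-1$. For matrices write $\|K\|^2=\operatorname{tr}K^{\mathsf T}K/T_R$, so that $|K\phi|^2\leq T_R\|K\|^2\phi^2$.

The action is $S=S_0+S_m$. The first part is the standard gauge invariant action
\begin{equation}
S_0=\frac1{2g^2}\sum_P\|U_P-1\|^2+\frac12\sum_{\langle xy\rangle}|U_{xy}\phi_y-\phi_x|^2+\sum_xW(\phi_x).
\end{equation}
Here $U_P$ is the product of link variables around a plaquette, and $W$ is $\frac\kappa4(\phi^2-v^2)^2$ minus its minimum. The mass term is
\begin{equation}
\begin{split}
S_m=\sum_{\langle xy\rangle}\Bigl[&\frac{m^2}{4g^2}\|q_{yx}-q_{xy}\|^2
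+\frac{m^2}{2g^2}\left(\|\xi_{xy}\|^2+\|\xi_{yx}\|^2\right)\\
&-\frac\beta2|\xi_{xy}\phi_x+\xi_{yx}\phi_y|^2\Bigr],
\qquad\beta=\frac{m^2}{4g^2T_R\,\rho^2}.
\end{split}
\label{Sm}
\end{equation}
The last term is at most half of the second in absolute value, so $S_m\geq0$.

To see the classical continuum limit, restore the spacing $\epsilon$ and set $q_{yx}=q_{xy}^{-1}=\exp(\frac12\epsilon gT(A_\mu))$ for $y=x+\epsilon\hat\mu$. Each of the first two terms in \eqref{Sm} gives $\frac14m^2A^2$. The last term is smaller than the scalar kinetic term by at least a factor $\epsilon^2$, and the bound on $\phi$ recedes to infinity. Hence $S$ is a regularization of \eqref{eff}. The extra variable $(q_{xy},q_{yx})\to(Kq_{xy},Kq_{yx})$, $K\in T(G)$, occurs only in the mass term of its own link and can be integrated out link by link.

The action is invariant under $\phi\to K\phi$, $q\to KqK^{-1}$ with constant $K\in T(G)$. The order parameter is
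\begin{equation}
M^2=\liminf_{L\to\infty}\left\langle|\bar\phi|^2\right\rangle,\qquad
\bar\phi=\Omega^{-1}\sum_x\phi_x .
\end{equation}
At $\lambda=0$ we have $S_m=0$. Averaging over gauge transformations at $x$ gives $\langle\phi_x\cdot\phi_y\rangle=0$ for $x\neq y$, so $M=0$, in agreement with Elitzur's theorem \cite{elitzur}. Below, $\lambda>0$.

\section{Breaking of the colour symmetry}

We use the method of infrared bounds \cite{fss,fils}. In a gauge theory it naturally controls the covariant difference $U_{xy}\phi_y-\phi_x$, while long-range order requires control of $\phi_y-\phi_x$. The form of \eqref{Sm} lets us pass from one to the other.

\subsection{Gaussian domination}

Introduce the three-component objects
\begin{equation}
\psi_{xy}=\left(q_{xy}\phi_x,\ \sqrt\beta\,\xi_{xy}\phi_x,\ \frac{m}{\sqrt2\,g}\,q_{xy}\right),
\qquad\Phi_{xy}=\psi_{yx}-\psi_{xy},
\end{equation}
with the norm $\|\cdot\|$ on the last component. Note that $\psi_{xy}$ involves only variables carried by $x$. By the identity $-\frac12|w+w'|^2=\frac12|w-w'|^2-|w|^2-|w'|^2$,
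\[
S=\frac12\sum_{\langle xy\rangle}|\Phi_{xy}|^2+\frac1{2g^2}\sum_P\|U_P-1\|^2+\sum_xS_x ,
\]
where
\[
S_x=W(\phi_x)+\sum_{y}\Bigl(\frac{m^2}{2g^2}\|\xi_{xy}\|^2-\beta|\xi_{xy}\phi_x|^2\Bigr).
\]
Let $Z(h)$ be the partition function with $\Phi_{xy}$ replaced by $\Phi_{xy}-h_{xy}$, where $h_{yx}=-h_{xy}$.

Cut the torus into equal halves by two parallel planes through midpoints of links. The reflection $r$ in these planes acts by $\phi_x\to\phi_{rx}$ and $q_{xy}\to q_{rx,ry}$. On a cut link, $\psi_{yx}$ is the mirror image of $\psi_{xy}$. For a cut plaquette with corners $1,2,3,4$, where $2=r1$ and $3=r4$,
\[
\|U_{12}U_{23}U_{34}U_{41}-1\|=\|q_{21}U_{23}q_{34}^{-1}-q_{12}U_{14}q_{43}^{-1}\| .
\]
This is again the difference between a function of one half and its mirror image. So all the cut terms together have the form $\frac12|\Psi'-\Psi-h_{\rm cut}|^2$, where $\Psi$ depends on the left half and $\Psi'$ is its mirror image.

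With $\gamma$ the standard Gaussian measure,
\[
e^{-|\Psi'-\Psi-h_{\rm cut}|^2/2}=\int d\gamma(\omega)\,e^{i\omega\cdot(\Psi'-\Psi-h_{\rm cut})} .
\]
For fixed $\omega$ the integrals over the two halves factorize. The Cauchy--Schwarz inequality in $\omega$ gives
\begin{equation}
Z(h)^2\leq Z(h^-)Z(h^+).
\label{cs}
\end{equation}
Here $h^-$ equals $h$ on the left half, is its mirror image on the right half, and vanishes on cut links. The field $h^+$ is built in the same way from the right half.

The function $Z(h)$ is continuous and tends to zero at infinity, so it has a maximum. Choose a maximizer $h$ with the fewest nonzero links. If $h\neq0$, cut through one of those links. By \eqref{cs} both $h^\pm$ are maximizers, and one of them has fewer nonzero links than $h$. This is a contradiction. Hence $Z(h)\leq Z(0)$, which means
\[
\Bigl\langle\exp\sum h\cdot\Phi\Bigr\rangle\leq\exp\frac12\sum|h|^2 .
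\]
Adding the inequalities for $\pm h$ and expanding to second order, we get
\begin{equation}
\Bigl\langle\Bigl(\sum_{\langle xy\rangle}h_{xy}\cdot\Phi_{xy}\Bigr)^2\Bigr\rangle
\leq\sum_{\langle xy\rangle}|h_{xy}|^2 .
\label{gd}
\end{equation}

\subsection{The two propagators}

The lattice potential $\mathcal A_{xy}=(q_{yx}-q_{xy})/g$ reduces to $T(A_\mu)$ in the classical limit. Taking $h=(0,0,J)$ in \eqref{gd} gives
\begin{equation}
\Bigl\langle\Bigl(\sum J_{xy}\cdot\mathcal A_{xy}\Bigr)^2\Bigr\rangle\leq\frac2{m^2}\sum\|J_{xy}\|^2 .
\label{gluon}
\end{equation}
Thus \emph{the gauge propagator is at most $2/m^2$ at every momentum, for all $g>0$, $\lambda>0$ and $L$}. The same proof applies to the pure gauge theory, where $\phi$ is absent and $m^2=\frac12g^2\lambda(d-1)C_A$.

Next take $h=(j,-j/\sqrt\beta,0)$. Since $q-\xi=1$, the gauge field drops out:
\[
h_{xy}\cdot\Phi_{xy}=j_{xy}\cdot(\phi_y-\phi_x).
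\]
Let $j$ be the lattice gradient of the real part, and then of the imaginary part, of a plane wave in one component of $\phi$. For $\hat\phi(k)=\Omega^{-1/2}\sum_xe^{ikx}\phi_x$ and $k\neq0$, Eq.~\eqref{gd} yields
\[
\langle|\hat\phi(k)|^2\rangle\leq\frac{n(1+\beta^{-1})}{\varepsilon(k)},\qquad
\varepsilon(k)=2\sum_\mu(1-\cos k_\mu).
\]
The coupling $g$ cancels from $\beta$ because of \eqref{mv}. For $\lambda\geq1$,
\[
\beta^{-1}=\frac{8T_R(2n\lambda+1)}{\lambda[(d-1)C_A+T_R]}\leq8(2n+1).
\]
Parseval's identity now gives
\begin{equation}
M^2\geq\liminf_{L\to\infty}\langle\phi_x^2\rangle-n(16n+9)I_d,\qquad
I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d\,\varepsilon(k)} .
\label{ir}
\end{equation}
The integral $I_d$ is finite for $d\geq3$.

\subsection{The order parameter}

Fix all variables except $\phi_x$, and fix the line on which $\phi_x$ lies. Write $\phi_x=\pm\sqrt s\,\sigma$ with $|\sigma|=1$. The part of $S$ that depends on $\phi_x$ is
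\[
W(\phi_x)+d\,\phi_x^2-\frac\beta2\sum_y|\xi_{xy}\phi_x|^2-b\cdot\phi_x
\]
for some vector $b$. Put $s_0=v^2-2d/\kappa$. The conditional density of $s$ on $[0,\rho^2]$ is proportional to
\[
e^{-\kappa(s-s_0)^2/4}\left[s^{n/2-1}\exp\Bigl(\frac{\beta s}2\sum_y|\xi_{xy}\sigma|^2\Bigr)\cosh(\sqrt s\,b\cdot\sigma)\right].
\]
The square bracket is nondecreasing in $s$. If $s_0>0$, then $2s_0\leq\rho^2$, and for $0\leq t\leq s_0$ the density at $s_0+t$ is at least that at $s_0-t$. So the mean of $s$ is at least $s_0$. For $s_0\leq0$ this is trivial.

Together with \eqref{ir}, this proves that \emph{for every $G$, $T$, $d\geq3$, $g>0$, $\kappa>0$ and $\lambda\geq1$,}
\begin{equation}
M^2\geq\lambda\left[n-1-\frac{d\,g^2C_R}{2\kappa}\right]-\frac{2d}{\kappa}-n(16n+9)I_d .
\label{lower}
\end{equation}
Under condition \eqref{threshold} the right side is positive for large $\lambda$. If $\kappa\geq\max\{1,\,dg^2C_R/(n-1)\}$, the required size of $\lambda$ depends only on $n$ and $d$.

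The coefficient of $\lambda$ in \eqref{lower} is exact. Let $v_+^2=\max(v^2,0)$ and $\lambda\geq2$. Let $C$ denote constants independent of $\lambda$ and $L$. Since $S\geq\sum_xW(\phi_x)$, Jensen's inequality gives
\[
e^{\Omega\langle W\rangle}\leq\bigl\langle e^{\sum_xW(\phi_x)}\bigr\rangle\leq\frac{(C\rho^n)^\Omega}{Z(0)} .
\]
To bound $Z(0)$, fix a vector $\phi_*$ of length $v_+$ and restrict the integral to $|\phi_x-\phi_*|\leq1/\lambda$ and $\|\xi_{xy}\|\leq1/\lambda$. There the action per site is at most $C$, because $m^2$ and $|v^2|$ are $O(\lambda)$ and $\beta$ is bounded. Hence
\[
Z(0)\geq\bigl(C^{-1}\lambda^{-n-2d\dim G}\bigr)^\Omega ,
\]
and $\langle W\rangle\leq C\log\lambda$. As $W\geq\frac\kappa4(\phi^2-v_+^2)^2$ and $\langle|\bar\phi|^2\rangle\leq\langle\phi_x^2\rangle$, we find $M^2\leq v_+^2+C\sqrt{\log\lambda}$. Consequently
\begin{equation}
\lim_{\lambda\to\infty}\frac{M^2}{\lambda}=\max\left\{0,\ n-1-\frac{d\,g^2C_R}{2\kappa}\right\}.
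\label{limit}
\end{equation}

Finally, $M>0$ implies a nonzero vacuum value, by the argument of Griffiths \cite{griffiths}. Let $e$ be any unit vector. Irreducibility gives $\langle(e\cdot\bar\phi)^2\rangle=\langle|\bar\phi|^2\rangle/n$. Also $|\bar\phi|\leq\rho$, and $S$ is even in $\phi$. So the probability that $e\cdot\bar\phi\geq M/\sqrt{2n}$ stays bounded away from zero as $L\to\infty$.

Add a source $-\eta\,\Omega\,e\cdot\bar\phi$ to $S$, with $\eta>0$. By convexity,
\[
\eta\,\Omega\,\langle e\cdot\bar\phi\rangle_\eta\geq\log\bigl\langle e^{\eta\Omega\,e\cdot\bar\phi}\bigr\rangle_0 .
\]
Therefore
\begin{equation}
\liminf_{\eta\downarrow0}\ \liminf_{L\to\infty}\ \langle e\cdot\phi_x\rangle_\eta\geq\frac M{\sqrt{2n}}>0 .
\end{equation}
The representation $T$ has no invariant vector, so \emph{the global colour symmetry is spontaneously broken}.

\section{Discussions and conclusions}

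The idea of generating a mass by moving brackets, and the prototypes of our two assumptions, are due to Dzhunushaliev \cite{dz}. In Ref.~\cite{dz2} he obtained a Mexican hat from a postulated numerical associator of undetermined sign, and in Ref.~\cite{dz3} he discussed gauge fields in the same way. No algebra is constructed in those papers. For a related system, Ref.~\cite{dz4} lists consistency beyond three factors as an open problem. A general framework for states on nonassociative algebras is given in Ref.~\cite{ss}. Here the rule is derived from \eqref{state} and \eqref{closure}, it is realized for any number of factors, and the sign of $\lambda$ is fixed by stability.

The method behind \eqref{gd} belongs to Refs.~\cite{fss,fils}, and reflection positivity of the Wilson action to Ref.~\cite{os}. Our addition is the mass term \eqref{Sm}, which turns \eqref{gd} into a bound on the ordinary gradient of a charged field. The inequality \eqref{gluon} is a lattice relative of Johnson's sum rule for the bare vector mass \cite{johnson}.

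Kennedy and King \cite{kk} proved long-range order in the Abelian Higgs model in Landau gauge. The effect of a photon mass on Abelian lattice Higgs models is studied numerically in Ref.~\cite{bpv}. For non-Abelian lattice Higgs theories, Refs.~\cite{chatterjee,ryz} construct massive Gaussian scaling limits as the gauge coupling tends to zero. The bound \eqref{lower} addresses a different question, the order of a charged field, and holds for non-Abelian groups at any gauge coupling.

The limits of these results should be kept in mind. As in \cite{dz}, nonassociativity is a hypothesis and $\lambda$ is an input. Equality of the constants for $A$ and $\phi$ is a further choice. Symmetry breaking is proved at fixed cutoff, for $\lambda$ large in lattice units, and the proof uses the particular regularization \eqref{Sm}. We have not constructed a continuum limit. In the pure gauge theory we have proved a bounded propagator, which is weaker than a mass gap.

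\end{document}
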